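\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[capitalise]{cleveref}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Vertices and facets of general polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d$, we determine all pairs $(v,f)$ for which some $d$-dimensional polytope has $v$ vertices and $f$ facets. Apart from the Upper Bound Theorem and its dual, there are just two restrictions. One is arithmetic, and applies when $v$ or $f$ equals $d+2$. The other concerns parity, and applies in odd dimensions, within $(d-1)/2$ of the upper bound. In particular we find, for all $v$ and $d$, the minimum number of facets of a $d$-polytope with $v$ vertices; McMullen did this in 1971 for $v\le d^2/4+2d$. For example, $(8,14)$ and $(14,8)$ are the only pairs allowed by the Upper Bound Theorem which do not occur in dimension 6, and a 7-polytope with 39 vertices needs 11 facets, although 10 are enough for 38 or 40 vertices.
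\end{abstract}
\maketitle

\section{Introduction}

One of the oldest questions about convex polytopes asks how many faces of a given dimension there can be, once the number of vertices is prescribed; see \cite[Chap.~10]{G}. Following Pineda-Villavicencio, Ugon and Yost \cite{PUY}, we write $F_m(v,d)$ for the set of numbers of $m$-dimensional faces of $d$-polytopes with $v$ vertices. This paper is about facets, the case $m=d-1$.

Let $\mu(v,d)$ be the number of facets of the cyclic $d$-polytope with $v$ vertices. Throughout, we put
$$k=\lfloor d/2\rfloor\qquad\text{and}\qquad a=v-d.$$
In this notation,
\begin{equation}\label{mu}
\mu(v,d)=\binom{a+k}{k}+\binom{a+k-1}{k-1}\ \text{ for even }d,\qquad
\mu(v,d)=2\binom{a+k}{k}\ \text{ for odd }d.
\end{equation}
The largest member of $F_{d-1}(v,d)$ is given by McMullen's Upper Bound Theorem.

\begin{theorem}\label{UBT}\cite{M70} A $d$-polytope with $v$ vertices has at most $\mu(v,d)$ facets.
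\end{theorem}

Our main result, in \S5, determines the whole set $F_{d-1}(v,d)$, for every $v$ and every $d$. By duality, it is enough to consider pairs with $d+1\le v\le f$. We prove that such a pair occurs as the numbers of vertices and facets of a $d$-polytope if and only if $f\le\mu(v,d)$ and the following two conditions hold.
\begin{enumerate}
\item[(A)] If $v=d+2$, then $f=d+1+rs$ for some positive integers $r,s$ with $r+s\le d$.
\item[(B)] If $d$ and $f$ are both odd, then $f\le\mu(v,d)-\frac12(d-1)$.
\end{enumerate}
In \S6 we deduce the value of $\min F_{d-1}(v,d)$ for all $v$ and $d$, and list all the gaps in $F_{d-1}(v,d)$.

For $d=3$ the problem was solved by Steinitz \cite{St} in 1906, and for $d=4$ by Gr\"unbaum \cite[Sec.~10.4]{G}. In these dimensions, \cref{UBT} and its dual are the only restrictions. McMullen \cite{M71} found $\min F_{d-1}(v,d)$ for $v\le\frac14d^2+2d$; his results are discussed further in \cite[\S6]{PUY}. The corresponding question for simple polytopes was studied by Bj\"orner and Linusson \cite{BjL}.

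The closest earlier work is that of Sj\"oberg and Ziegler \cite{SZ}. For even $d$, they showed that \cref{UBT} and its dual are the only restrictions when $v+f$ exceeds a threshold which is exponential in $d$. For odd $d\ge5$, they showed that there are arbitrarily large exceptional pairs. This left two things to be decided: the pairs below the threshold, and, in odd dimensions, a range of odd values of $f$ below the upper bound. We settle both.

The necessity of (A) is classical, and (B) is the kind of obstruction found in \cite{SZ}; we treat them briefly in \S2. What is new is that there are no other obstructions. Simplicial polytopes cannot show this, since in odd dimensions they always have an even number of facets. Our main tool, in \S3, is a degenerate version of the construction of Billera and Lee \cite{BiL}. It produces nonsimplicial polytopes with a prescribed number of facets, right up to the limit imposed by (B).

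\section{Polytopes with many facets}

This section establishes the necessary conditions. The first is immediate from the classification of polytopes with $d+2$ vertices.

\begin{lemma}\label{dplus2}\cite[Sec.~6.1]{G} The $d$-polytopes with $d+2$ vertices are, up to combinatorial equivalence, the $(d-r-s)$-fold pyramids over the free sum of an $r$-simplex and an $s$-simplex, where $r,s\ge1$ and $r+s\le d$. Such a polytope has
$$(r+1)(s+1)+d-r-s=d+1+rs$$
facets.
\end{lemma}

For the second condition we use the operation of \emph{pulling} a vertex $x$ of a polytope \cite[Sec.~5.2]{G}. It leaves the number of vertices unchanged, and keeps every facet which does not contain $x$. A facet $F$ containing $x$ is replaced by one new facet for each facet of $F$ which does not contain $x$.

We claim no novelty for the next bound; compare \cite{SZ} and \cite{NPUY}. A short proof is included for completeness.

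\begin{proposition}\label{nonsimplicial} A nonsimplicial $d$-polytope with $v$ vertices has at most $\mu(v,d)-\frac12(d-1)$ facets. Consequently every $d$-polytope satisfies {\rm(B)}.
\end{proposition}

\begin{proof}
Let $G$ be a face of the polytope $P$ which is minimal subject to not being a simplex, and let $e$ be its dimension. Then $2\le e\le d-1$, and $G$ is simplicial with at least $e+2$ vertices. By Radon's theorem, some set of at most $\frac12e+1$ vertices of $G$ has a convex hull which meets the convex hull of the other vertices. Such a set lies in no proper face of $G$. Let $\sigma$ be a minimal subset of it with this last property, and choose $x\in\sigma$.

The set $\sigma\setminus\{x\}$ spans a face of dimension $|\sigma|-2$. So it lies in at least $e-|\sigma|+2\ge\frac12e+1$ facets of $G$, and none of these contains $x$.

Now let $F$ be a facet of $P$ containing $G$. Each facet $R$ of $G$ which omits $x$ is an intersection of facets of $F$. One of these omits $x$, and so meets $G$ precisely in $R$. Thus at least $\frac12e+1$ facets of $F$ omit $x$. There are at least $d-e$ choices for $F$, so pulling $x$ increases the number of facets by at least
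$$\tfrac12e(d-e)\ge\tfrac12(d-1).$$
Applying \cref{UBT} to the new polytope proves the bound.

A simplicial $d$-polytope with $f$ facets has $\frac12df$ ridges. So if $d$ and $f$ are both odd, the polytope is not simplicial, and (B) follows.
\end{proof}

\section{Polytopes with one nonsimplex facet}

An \emph{order ideal} is a nonempty finite set of monomials in $x_1,x_2,\ldots$ which is closed under taking divisors. An \emph{$M$-sequence} $g=(g_0,g_1,\ldots)$ records the number $g_j$ of monomials of each degree $j$ in an order ideal; final zeros are allowed. With $d$ fixed, we give a monomial of degree $j$ the \emph{weight} $d+1-2j$, and put
$$w(g)=\sum_j(d+1-2j)g_j.$$
We also write $w(\Gamma)$ for the total weight of an order ideal $\Gamma$.

Order the monomials $x_{s_1}\cdots x_{s_j}$ of a given degree, where $s_1\le\cdots\le s_j$, by comparing the sequences $(s_j,\ldots,s_1)$ lexicographically. Macaulay's theorem \cite{Mac} says that if $g$ is an $M$-sequence, then taking the first $g_j$ monomials of each degree $j$ gives an order ideal.

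The following is part of the sufficiency half of the $g$-theorem.

\begin{theorem}\label{BL}\cite{BiL} For each $M$-sequence $g=(g_0,\ldots,g_k)$, there is a simplicial $d$-polytope with $d+1+g_1$ vertices and $w(g)$ facets.
\end{theorem}

The cyclic polytope corresponds to the largest possible order ideal \cite[Chap.~8]{Z}, that is,
\begin{equation}\label{full}
\mu(d+a,d)\text{ is the total weight of all monomials of degree at most $k$ in }x_1,\ldots,x_{a-1}.
\end{equation}

Billera and Lee obtain their polytope as the vertex figure of a point placed beyond certain facets of a cyclic $(d+1)$-polytope, and beneath all the others. We need to place the point exactly on the hyperplane of one further facet. The encoding of facets by monomials, and the use of rapidly growing parameters, are their ideas. Their theorem does not cover the degenerate position, so we give a complete proof.

\begin{proposition}\label{wall} Let $d\ge3$ and $K=\lceil d/2\rceil$. Let $g=(g_0,\ldots,g_K)$ be an $M$-sequence with $g_1\ge1$. Suppose that $2\le i\le K$, and that increasing $g_i$ by one gives another $M$-sequence. Then there is a $d$-polytope with $d+1+g_1$ vertices and $w(g)-i+1$ facets. All its facets, with at most one exception, are simplices.
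\end{proposition}

\begin{proof}
Write $D=d+1=2K+\varepsilon$, where $\varepsilon\in\{0,1\}$, and put $b=g_1$ and $v=D+b$. Let
$$\tau=8K,\qquad t_1=\tau,\qquad t_{l+1}=t_l^{D+1}.$$
Let $C\subset\R^D$ be the cyclic polytope with vertices $(t_l,t_l^2,\ldots,t_l^D)$ for $1\le l\le v$. We identify each vertex with its index $l$, and each polynomial of degree at most $D$ with the corresponding affine function on $\R^D$.

\smallskip\noindent\emph{The facets of $C$.} For a set $G$ of $D$ vertices, let
$$p_G(t)=\prod_{l\in G}(t-t_l).$$
Then $G$ is a facet if and only if either $p_G\ge0$ at every vertex, or $p_G\le0$ at every vertex. We call it a \emph{lower} or an \emph{upper} facet accordingly.

The set $G$ is a lower facet precisely when each vertex outside $G$ is followed by an even number of elements of $G$. So the lower facets are the sets
$$\{1,\ldots,\varepsilon\}\cup\bigcup_{r=1}^K\{\varepsilon+2r-1+s_r,\ \varepsilon+2r+s_r\},\qquad 0\le s_1\le\cdots\le s_K\le b,$$
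where the first set is empty if $\varepsilon=0$. We identify this facet with the monomial $x_{s_1}\cdots x_{s_K}$, where $x_0=1$. In this way the lower facets correspond to all monomials of degree at most $K$ in $x_1,\ldots,x_b$.

Every vertex lies in some upper facet. Indeed, if $D$ is odd, any $D-1$ consecutive vertices other than $v$, together with $v$, form an upper facet. If $D$ is even, so do any $D-2$ consecutive vertices other than $1$ and $v$, together with $1$ and $v$.

Write $G\prec G'$ if the largest element of the symmetric difference $G\triangle G'$ belongs to $G'$. For lower facets, this says that $(s_K,\ldots,s_1)$ precedes $(s'_K,\ldots,s'_1)$ lexicographically. If $r$ is the largest index with $s_r\ne s_r'$, the element in question is the larger member of the $r$th pair of $G'$. In each degree, therefore, $\prec$ is the order in Macaulay's theorem.

Let $\Gamma$ consist of the first $g_j$ monomials of each degree $j$, and let $N$ be the first monomial of degree $i$ outside $\Gamma$. By Macaulay's theorem, $\Gamma$ and $\Gamma\cup\{N\}$ are both order ideals. Since $i\ge2$, they involve only $x_1,\ldots,x_b$, and so are sets of lower facets.

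\smallskip\noindent\emph{Two estimates.} Suppose that $G$ and $G'$ are sets of $D$ vertices with $G\prec G'$, that $l\notin G'$, and that $m=\max(G\triangle G')$ exceeds $l$. Then
\begin{equation}\label{ratio}
|p_G(t_l)|\le\frac2\tau\,|p_{G'}(t_l)|.
\end{equation}
To see this, cancel the common factors with index greater than $m$. What remains of $|p_G(t_l)|$ is at most $t_{m-1}^D$. Among the remaining factors of $p_{G'}(t_l)$, one has absolute value $t_m-t_l\ge\frac12t_{m-1}^{D+1}$, and the others have absolute value at least 1. This proves \eqref{ratio}.

Let $J$ be the set of degrees $j$ for which some lower facet of degree $j$ is not in $\Gamma$. For $j\in J$, let $N_j$ be the first such facet; thus $i\in J$ and $N_i=N$. Put $l_j=D-2j+1$. A lower facet of degree $j$ contains $1,\ldots,l_j-1$ but not $l_j$, while a lower facet of smaller degree contains $l_j$. For each lower facet $G$, define
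$$\rho_j(G)=\frac{p_G(t_{l_j})}{p_{N_j}(t_{l_j})}\ge0.$$
We claim the following, for each $j\in J$.
\begin{enumerate}
\item[(i)] If $G$ has degree $j$ and $N_j\prec G$, then $\rho_j(G)\ge\tau/2$.
\item[(ii)] If $G\in\Gamma$, or if $G=N$ and $j\ne i$, then $\rho_j(G)\le2/\tau$.
\end{enumerate}
In (i), the facets $G$ and $N_j$ agree on $\{1,\ldots,l_j\}$, so \eqref{ratio} applies. In (ii), if $G$ has degree less than $j$, then $\rho_j(G)=0$. Otherwise the divisor $x_{s_{K-j+1}}\cdots x_{s_K}$ of $G$ has degree $j$ and belongs to $\Gamma$, so it precedes $N_j$. Hence $G\prec N_j$, and the largest element of $G\triangle N_j$ lies in one of the last $j$ pairs of $N_j$. It therefore exceeds $l_j$, and \eqref{ratio} applies again.

\smallskip\noindent\emph{The new point.} Put $\beta_j=2$ for $j\in J\setminus\{i\}$, and
$$\beta_i=1-2\sum_{j\in J\setminus\{i\}}\rho_j(N).$$
By (ii) we have $\frac12\le\beta_i\le1$. For a polynomial $p$ of degree at most $D$, let
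$$\lambda(p)=\sum_{j\in J}\beta_j\frac{p(t_{l_j})}{p_{N_j}(t_{l_j})}-(\text{the coefficient of $t^D$ in $p$}).$$
Since $\lambda(1)>0$, there is a point $z\in\R^D$ at which every affine function $p$ takes the value $\lambda(p)/\lambda(1)$.

For a lower facet $G$, we have $\lambda(p_G)=\sum_j\beta_j\rho_j(G)-1$. This is zero for $G=N$, by the choice of $\beta_i$. For $G\in\Gamma$ it is at most $4K/\tau-1<0$, by (ii). Any other lower facet $G$ has some degree $j\in J$, and either $N_j\prec G$, or $G=N_j$ and $j\ne i$. In both cases $\beta_j\rho_j(G)\ge2$, using (i) for the first, and so $\lambda(p_G)>0$. Finally, if $G$ is an upper facet, then $-p_G$ is nonnegative on $C$ and $\lambda(-p_G)\ge1$.

Thus $z$ lies beyond the facets in $\Gamma$, on the hyperplane of $N$, and beneath every other facet of $C$.

\smallskip\noindent\emph{The vertex figure.} Let $P$ be the vertex figure at $z$ of $\conv(C\cup\{z\})$; it has dimension $d$. By the beneath--beyond theorem \cite[Thm.~5.2.1]{G}, the faces containing $z$ are the sets $\conv(F\cup\{z\})$, where $F$ is a face of $C$ such that either $z$ lies in the affine hull of $F$, or $z$ is beyond one facet containing $F$ and beneath another. The only proper face of the first kind is $N$.

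Every vertex of $C$ lies in an upper facet. It also lies in one of the facets $1,x_1,\ldots,x_b$, which belong to $\Gamma$. So $z$ is adjacent to every vertex of $C$, and $P$ has $v$ vertices.

One facet of $P$ comes from $N$. The others are simplices, and correspond to the ridges of $C$ lying between a facet in $\Gamma$ and a facet outside $\Gamma\cup\{N\}$. It remains to count these ridges.

Let $G$ be a lower facet, and suppose that $G'$ is obtained from $G$ by replacing an element $m$ by a smaller vertex $m'\notin G$. The parity condition shows that $G'$ is a lower facet if and only if $m$ is the larger member of one of the pairs of $G$, say the $r$th, and $m'$ is the largest vertex below $m$ which is not in $G$. Such an $m'$ exists precisely when $s_r>0$. So a lower facet of degree $j$ shares a ridge with exactly $j$ earlier lower facets.

The facet $G'$ just described is obtained by subtracting 1 from each $s_q$ with $q\le r$ and $s_q=s_r$. It is either a proper divisor of $G$, or an earlier monomial of the same degree. Hence $G'\in\Gamma$ whenever $G\in\Gamma\cup\{N\}$.

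It follows that exactly $\sum_jjg_j$ ridges lie in two facets of $\Gamma$, and that exactly $i$ ridges lie between $N$ and a facet of $\Gamma$. The number of ridges lying in just one facet of $\Gamma$ is $\sum_j(D-2j)g_j=w(g)$. So $P$ has $w(g)-i+1$ facets.
\end{proof}

Apart from two sporadic cases, we only need the following consequence. Define $\kappa=k$ if $d$ is even. If $d$ is odd, let $\kappa$ be whichever of $k$ and $k+1$ is odd.

\begin{corollary}\label{shift} Let $d\ge4$ and $a\ge2$, and let $g=(g_0,\ldots,g_k)$ be an $M$-sequence with $g_1=a-1$. Then $w(g)\in F_{d-1}(d+a,d)$. If $g_k>0$, then also $w(g)-\kappa\in F_{d-1}(d+a,d)$.
\end{corollary}

\begin{proof}
The first assertion is \cref{BL}. For the second, let $g'$ be the $M$-sequence obtained by subtracting 1 from $g_k$. Since $k\ge2$, we have $g_1'=a-1$.

If $d$ is even, apply \cref{wall} to $g'$ with $i=k$. This gives $(w(g)-1)-k+1=w(g)-k$ facets. If $d$ is odd and $k$ is even, apply it to $(g',0)$ with $i=k$, obtaining $(w(g)-2)-k+1=w(g)-k-1$ facets.

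If $d$ and $k$ are both odd, apply it to $(g,0)$ with $i=k+1$, obtaining $w(g)-k$ facets. This is permitted, because the order ideal given by Macaulay's theorem contains $x_1^k$, and so $x_1^{k+1}$ may be added to it.
\end{proof}

\section{Polytopes with $d+3$ vertices}

Small numbers of facets will be obtained by taking pyramids over $(d-1)$-polytopes. This leaves a range of values near $\mu(v,d)$, whose length is essentially
\begin{equation}\label{h}
h:=\mu(v,d)-\mu(v-1,d-1)=\binom{a+k-1}{k}.
\end{equation}
The equality follows from \eqref{mu} and Pascal's identity, in both parities.

For fixed $d$ and $a$, we call an integer $\Delta\ge0$ \emph{relevant} if either
\begin{itemize}
\item $d$ is even and $\Delta\le h+k-3$, or
\item $d$ is odd, $\Delta\le h-2$, and $\Delta$ is even or at least $k$.
\end{itemize}
In this section and the next, we show that $\mu(v,d)-\Delta\in F_{d-1}(v,d)$ for every relevant $\Delta$, provided $d\ge5$ and $a\ge3$.

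The \emph{defect} of an $M$-sequence $g=(g_0,\ldots,g_k)$ with $g_1=a-1$ is $\mu(v,d)-w(g)$. When $d$ is odd, it is enough to prove the following statement.
\begin{equation}\label{star}
\text{Every even $\Delta$ with $0\le\Delta\le h-2$ is the defect of an $M$-sequence with $g_k>0$.}
\end{equation}
Indeed, an odd relevant $\Delta$ is at least $\kappa$. So \eqref{star} applies to $\Delta-\kappa$, and \cref{shift} gives the required polytope.

There is least room when $a=3$, and here we need a little number theory.

\begin{lemma}\label{three} Let $d\ge5$ and $v=d+3$. Then $\mu(v,d)-\Delta\in F_{d-1}(v,d)$ for every relevant $\Delta$.
\end{lemma}

\begin{proof}
Here $h=\binom{k+2}{2}$. Call a multiset $L$ of positive integers \emph{admissible} if it has at most $k+1$ elements, and the set of its distinct elements is $\{1,\ldots,r\}$ for some $r$ with $0\le r\le k-1$. Given such an $L$, let $\delta_j$ be the number of its elements which exceed $j$, and put
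$$g_{k-j}=k-j+1-\delta_j\qquad(0\le j\le k).$$
We have $\delta_0>\delta_1>\cdots>\delta_r=0$. So $g_j=j+1$ for $j\le k-r$, and from there on the sequence is nonincreasing, ending with $g_k=k+1-|L|\ge0$. It follows that the monomials $x_1^{j-q}x_2^q$ with $0\le q<g_j$ form an order ideal. Thus $g$ is an $M$-sequence with $g_1=2$. By \eqref{full}, its defect is
$$\sum_j(d+1-2k+2j)\delta_j=\sum_{\ell\in L}c(\ell),\qquad\text{where }
c(\ell)=\begin{cases}\ell^2&\text{if $d$ is even,}\\ \ell(\ell+1)&\text{if $d$ is odd.}\end{cases}$$

Put $S_r=c(1)+\cdots+c(r)$. Suppose that $0\le\Delta<S_{k-2}$, and that $\Delta$ is even if $d$ is odd. Choose $r$ with $S_r\le\Delta<S_{r+1}$; then $r\le k-3$. If $d$ is even, Lagrange's theorem expresses $\Delta-S_r$ as a sum of at most four numbers $c(\ell)$. If $d$ is odd, Gauss's theorem on triangular numbers expresses it as a sum of at most three. Since $\Delta-S_r<c(r+1)$, every $\ell$ involved is at most $r$. Adjoining these to $\{1,\ldots,r\}$ gives an admissible multiset with defect $\Delta$. When $d$ is odd it has at most $k$ elements, so that $g_k>0$.

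Suppose first that $d$ is odd. For $k\ge5$ we have
$$h-2<\tfrac13k(k-1)(k-2)=S_{k-2},$$
so \eqref{star} holds. The remaining even values of $\Delta$ are covered by the following multisets, each of which has at most $k$ elements.
\begin{itemize}
\item For $k=2$, the values $0,2,4$ come from at most two 1's.
\item For $k=3$, the values $2,4,6$ come from at most three 1's, and 8 comes from $\{1,2\}$.
\item For $k=4$, the values $8,10,12$ come from $\{1,2\}$ and at most two further 1's.
\end{itemize}

Now suppose that $d$ is even. For $k\ge7$ we have
$$h+k-3<\tfrac16(k-2)(k-1)(2k-3)=S_{k-2},$$
and we are finished. For smaller $k$, we must deal with $S_{k-2}\le\Delta\le h+k-3$.
\begin{itemize}
\item For $k=6$, the values 30 and 31 come from $\{1,2,3,4\}$ and $\{1,1,2,3,4\}$.
\item For $k=5$, the values from 14 to 23, except 21, come from $\{1,2,3\}$ and at most three further elements. The value 21 comes from $\{1,2,2,2,2,2\}$.
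\item For $k=4$, the values from 5 to 13, except 12, come from $\{1,2\}$ and at most three further elements. The values $14,15,16$ come from $\{1,2,3\}$ and at most two further 1's.
\item For $k=3$, the values from 1 to 4 come from 1's alone. The values $5,6,7,9,10$ come from $\{1,2\}$ and at most two further elements.
\end{itemize}
Two polytopes are still needed: a 6-polytope with 9 vertices and $30-8=22$ facets, and an 8-polytope with 11 vertices and $55-12=43$ facets. Both are supplied by \cref{wall}. For the first take $g=(1,2,2,0)$, which has weight 23, and $i=2$. For the second take $g=(1,2,3,2,1)$, which has weight 45, and $i=3$.
\end{proof}

\section{Polytopes with more vertices}

With three or more variables, we can hold the monomials of degree $k$ in $x_1$ and $x_2$ in reserve, and use them for fine adjustment.

\begin{lemma}\label{four} Let $d\ge5$ and $v\ge d+4$. Then $\mu(v,d)-\Delta\in F_{d-1}(v,d)$ for every relevant $\Delta$.
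\end{lemma}

\begin{proof}
Let $\Gamma_0$ consist of all monomials of degree at most $k$ in $x_1,x_2$, together with the variables $x_3,\ldots,x_{a-1}$. By \eqref{full},
$$w(\Gamma_0)=\mu(d+3,d)+(a-3)(d-1).$$

We first compare this with $\mu'=\mu(v-1,d-1)$. In dimension $d-1$, a new variable and its square have total weight $(d-2)+(d-4)\ge d-1$. So \eqref{full} gives
$$\mu'\ge\mu(d+3,d-1)+(a-4)(d-1).$$
Moreover, by \eqref{mu},
$$\mu(d+3,d-1)-\mu(d+3,d)=
\begin{cases}
\frac16(k-3)(k+2)\binom{k+2}{2}\ge k-3&\text{if $d$ is even,}\\[3pt]
\frac12(k-2)\binom{k+3}{3}\ge0&\text{if $d$ is odd.}
\end{cases}$$
Hence $w(\Gamma_0)-2k$ is at most $\mu'-k+2$ if $d$ is even, and at most $\mu'$ if $d$ is odd.

Now let $\Delta$ be relevant, and even if $d$ is odd, and put $f=\mu(v,d)-\Delta$. By \eqref{h}, we have $f\ge\mu'-k+3$ if $d$ is even, and $f\ge\mu'+2$ if $d$ is odd. In both cases $f\ge w(\Gamma_0)-2k$.

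Add to $\Gamma_0$ the other monomials of degree at most $k$ in $x_1,\ldots,x_{a-1}$, one at a time, in order of increasing degree. This gives a chain of order ideals, the last of which has weight $\mu(v,d)$. Each step adds at most $d-3$ to the weight. So if $\Gamma$ is the first member of the chain with $w(\Gamma)\ge f$, then
$$p:=w(\Gamma)-f\le2k.$$
The ideal $\Gamma$ contains at least $k+1$ monomials of degree $k$. Deleting up to $k$ of them leaves an order ideal with $g_1=a-1$ and $g_k>0$.

If $d$ is odd, then $p$ is even, and we delete $p/2$ of these monomials. The resulting weight is $f$, which proves \eqref{star}. If $d$ is even and $p\le k$, we delete $p$ of them and use the first assertion of \cref{shift}. If $d$ is even and $p>k$, we delete $p-k$ of them and use the second assertion.
\end{proof}

Everything is now in place for the main result.

\begin{theorem}\label{main} Let $d\ge2$ and $d+1\le v\le f$. There is a $d$-polytope with $v$ vertices and $f$ facets if and only if the following all hold:
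\begin{enumerate}
\item[(i)] $f\le\mu(v,d)$;
\item[(ii)] if $v=d+2$, then $f=d+1+rs$ for some positive integers $r,s$ with $r+s\le d$;
\item[(iii)] if $d$ and $f$ are both odd, then $f\le\mu(v,d)-\frac12(d-1)$.
\end{enumerate}
The same conditions are necessary and sufficient for the existence of a $d$-polytope with $f$ vertices and $v$ facets.
\end{theorem}

\begin{proof}
The last sentence follows from the first by duality. Necessity follows from \cref{UBT}, \cref{dplus2} and \cref{nonsimplicial}.

We prove sufficiency by induction on $d$. For $d\le4$, every pair with $v\le f\le\mu(v,d)$ occurs. This is obvious for $d=2$, and is the theorem of Steinitz for $d=3$ and of Gr\"unbaum for $d=4$; see \cite[Secs.~10.3 and 10.4]{G}.

Let $d\ge5$. The simplex and \cref{dplus2} take care of $v\le d+2$, so assume that $v\ge d+3$, and put $\mu'=\mu(v-1,d-1)$. Suppose that either $d$ is odd and $f-1\le\mu'$, or $d$ is even and $f-1\le\mu'-(k-1)$. Then the pair $(v-1,f-1)$ satisfies (i)--(iii) in dimension $d-1$. By induction it is realised by a $(d-1)$-polytope, and a pyramid over that polytope has $v$ vertices and $f$ facets.

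Otherwise, put $\Delta=\mu(v,d)-f$. By \eqref{h}, we have $\Delta\le h-2$ if $d$ is odd, and $\Delta\le h+k-3$ if $d$ is even. If $d$ and $\Delta$ are both odd, then so is $f$, because $\mu(v,d)$ is even; hence $\Delta\ge k$ by (iii). So $\Delta$ is relevant, and \cref{three} or \cref{four} gives the required polytope.
\end{proof}

In even dimensions, then, every pair which satisfies both upper bound inequalities but does not occur has $d+2$ as one of its entries. For $d=6$, the only number from 1 to 9 which is not of the form $rs$ with $r+s\le6$ is 7. So $(8,14)$ and $(14,8)$ are the only such pairs. For $d=8$ they are $(10,20)$, $(10,22)$, $(10,23)$ and their duals.

\section{Minimisation}

We now fix the number of vertices and read off the possible numbers of facets. Part (i) below extends McMullen's theorem \cite{M71} to all values of $v$.

\begin{theorem}\label{minimum} Let $d\ge3$ and $v\ge d+1$, and let $n$ be the least integer with $n\ge d+1$ and $\mu(n,d)\ge v$.

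(i) We have $\min F_{d-1}(v,d)=n$, except in the following two cases, when the minimum is $n+1$:
\begin{itemize}
\item $n=d+2$, and $v-d-1$ is not a product of two positive integers whose sum is at most $d$;
\item $d$ and $v$ are both odd, and $v>\mu(n,d)-\frac12(d-1)$.
\end{itemize}

(ii) Suppose that $v\ge d+3$. If $d$ is even, then $F_{d-1}(v,d)$ contains every integer from its minimum to $\mu(v,d)$. If $d$ is odd, it contains all of these except the $\lfloor(d-1)/4\rfloor$ largest odd ones.
\end{theorem}

\begin{proof}
A $(d-2)$-fold pyramid over a $(v-d+2)$-gon has $v$ vertices and $v$ facets. So $v\in F_{d-1}(v,d)$ and $n\le v$. By the dual of \cref{UBT}, no integer less than $n$ belongs to $F_{d-1}(v,d)$. By the last sentence of \cref{main}, $n$ belongs to it unless one of the two listed cases occurs, and in those cases $n<v$.

Suppose that $n<f\le v$. Then $v>d+1$, so $n\ge d+2$ and $f\ge d+3$. By \eqref{full},
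$$\mu(f,d)\ge\mu(n,d)+d-1\ge v+d-1.$$
So \cref{main} gives $f\in F_{d-1}(v,d)$. This proves (i), and also (ii) for $f\le v$.

For $v\le f\le\mu(v,d)$ and $v\ge d+3$, only condition (iii) of \cref{main} can fail. It does so precisely when $d$ is odd and $\mu(v,d)-f$ is an odd number less than $k$. There are $\lfloor k/2\rfloor=\lfloor(d-1)/4\rfloor$ such values of $f$.
\end{proof}

For instance, $\mu(9,7)=20$ and $\mu(10,7)=40$. So
$$\min F_6(38,7)=10,\qquad\min F_6(39,7)=11,\qquad\min F_6(40,7)=10.$$
It was noted in \cite[\S6]{PUY} that $\min F_{d-1}(v,d)$ need not be monotonic in $v$. \cref{minimum} shows that in each even dimension it is nondecreasing for $v>\frac14d^2+d+1$. In each odd dimension $d\ge5$, on the other hand, it decreases infinitely often.

Our methods do not determine $F_m(v,d)$ for $1\le m\le d-2$. Its minimum was found by Xue \cite{X} for $v\le2d$, confirming a conjecture of Gr\"unbaum whose cases $m=1$ and $m\ge0.62d$ had been proved in \cite{PUY}; see \cite{PW} for results with up to $3d-1$ vertices. For facets, the gaps have turned out to be few and easy to describe. It is natural to ask whether ridges behave similarly.

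\begin{question}
For fixed $d$, is the number of gaps in $F_{d-2}(v,d)$ bounded independently of $v$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BiL} L. J. Billera and C. W. Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A \textbf{31} (1981), 237--255.

\bibitem{BjL} A. Bj\"orner and S. Linusson, \emph{The number of $k$-faces of a simple $d$-polytope}, Discrete Comput. Geom. \textbf{21} (1999), 1--16.

\bibitem{G} B. Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Graduate Texts in Mathematics 221, Springer, New York, 2003.

\bibitem{Mac} F. S. Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. (2) \textbf{26} (1927), 531--555.

\bibitem{M70} P. McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

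\bibitem{M71} P. McMullen, \emph{The minimum number of facets of a convex polytope}, J. London Math. Soc. (2) \textbf{3} (1971), 350--354.

\bibitem{NPUY} E. Nevo, G. Pineda-Villavicencio, J. Ugon and D. Yost, \emph{Almost simplicial polytopes: the lower and upper bound theorems}, Canad. J. Math. \textbf{72} (2020), 537--556.

\bibitem{PUY} G. Pineda-Villavicencio, J. Ugon and D. Yost, \emph{Lower bound theorems for general polytopes}, European J. Combin. \textbf{79} (2019), 27--45; arXiv:1509.08218.

\bibitem{PW} G. Pineda-Villavicencio and J. Wang, \emph{A lower bound theorem for $d$-polytopes with at most $3d-1$ vertices}, arXiv:2512.07456.

\bibitem{SZ} H. Sj\"oberg and G. M. Ziegler, \emph{Characterizing face and flag vector pairs for polytopes}, Discrete Comput. Geom. \textbf{64} (2020), 174--199; arXiv:1803.04801.

\bibitem{St} E. Steinitz, \emph{\"Uber die Eulerschen Polyederrelationen}, Arch. Math. Phys. (3) \textbf{11} (1906), 86--88.

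\bibitem{X} L. Xue, \emph{A proof of Gr\"unbaum's lower bound conjecture for general polytopes}, Israel J. Math. \textbf{245} (2021), 991--1000.

\bibitem{Z} G. M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
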